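\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\CCC}{\mathfrak{c}}
\newcommand{\TTT}{\mathfrak{t}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lra}{\longrightarrow}

\title{On curvature compensating deformations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

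\begin{document}

\begin{abstract}
De Deken and Lowen associate a curvature compensating deformation to a
Hochschild $2$-cocycle on a curved $A_\infty$-category. They show that it
depends only on the cohomology class and that, for categories of twisted
objects, it consists again of twisted objects and inherits strong
pre-triangulatedness and purity. We give a short, self-contained proof. The main
point is that at most two terms of a twisted operation survive when one argument
is a matrix of strict units. This yields all the required isomorphisms at once,
without transporting cones along isomorphisms and without a totalization functor.
\end{abstract}

\maketitle

\section{Introduction}

Triangulated categories are usually deformed through their dg or $A_\infty$
models, and the natural parameters for such deformations are Hochschild classes.
A Hochschild $2$-cocycle may however have a component without arguments, which
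gives the deformed objects a curvature. This is the \emph{curvature problem};
see \cite{KL,LVdB}. In \cite{DDL}, De Deken and Lowen respond to it by letting
the objects vary. Following an idea which they trace to Seidel \cite{Sei}, they
equip every object with every infinitesimal connection. The result is the
\emph{total deformation} $\AAA^{tot}_\phi[\epsilon]$ of a curved
$A_\infty$-category ($cA_\infty$-category) $\AAA$ along a cocycle $\phi$. Its
uncurved objects form the \emph{curvature compensating deformation}
$\AAA^{cc}_\phi[\epsilon]$.

The models they consider are the categories $\Free(\AAA)_\Delta$ of twisted
objects, in which arbitrary sums of shifted objects carry connections from a
prescribed collection $\Delta$. Their main result is spread over Propositions
3.23, 4.5, 4.7, 4.8 and \S4.6 of \cite{DDL}. We collect it in one statement,
whose terms are all defined below. We write $\AAA_\phi[\epsilon]$ for the
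deformation with fixed objects, and $\Psi$ for the collection of all connections.

\begin{theorem}\label{main}
Let $(\AAA,\mu)$ be a $cA_\infty$-category over a commutative ring $k$, and let
$\phi$ be a Hochschild $2$-cocycle on $\AAA$.
\begin{enumerate}
\item For every Hochschild $1$-cochain $\eta$ there is an uncurved
$cA_\infty$-isomorphism
$\AAA^{tot}_\phi[\epsilon]\cong\AAA^{tot}_{\phi+d\eta}[\epsilon]$. It restricts
to an $A_\infty$-isomorphism
$\AAA^{cc}_\phi[\epsilon]\cong\AAA^{cc}_{\phi+d\eta}[\epsilon]$.
\end{enumerate}
Let $\Delta$ be a choice of connections on $\Free(\AAA)$ which is allowable for
$\mu$ and $\phi$. Put $\TTT=\Free(\AAA)_\Delta$, and let $\phi'$ be the cocycle
induced on $\TTT$.
\begin{enumerate}
\setcounter{enumi}{1}
\item There is a canonical strict isomorphism
$\TTT^{tot}_{\phi'}[\epsilon]\cong
\Free(\AAA_\phi[\epsilon])_{\Delta+\Psi\epsilon}$.
\item Let $\AAA$ be strictly unital and $\phi$ normalized. If $\Delta$ is
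stable, then $\TTT$ and $\TTT^{tot}_{\phi'}[\epsilon]$ are strongly
c-triangulated. If $\Delta$ is $\infty$-stable, then $\TTT_\infty$ and
$\TTT^{cc}_{\phi'}[\epsilon]$ are strongly pre-triangulated.
\item If $\Delta$ is pure, then so is $\Delta+\Psi\epsilon$, with the same
underlying free objects.
\end{enumerate}
\end{theorem}

Stability means closure under cones and shifts. Only cones are mentioned in
\cite[Proposition 3.23]{DDL}, but shifts are tacitly used there, and the
statement is false without them (Example \ref{exshift}). We make no other change
to the hypotheses. The descriptions of particular derived categories and the
Hochschild comparisons in \cite{DDL} are separate results, which we neither use
nor reprove.

The substantial part of the theorem is (3). It asks that every finite twisted
object $X$ over $\TTT$ be isomorphic, in a strong sense, to an object of $\TTT$.
The candidate is the total object $\Tot X$ of Bondal and Kapranov \cite{BK}, and
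there are two known ways to reach it. In \cite{DDL}, one develops the properties
of isomorphisms in $cA_\infty$-categories, decomposes $X$ into cones, transports
each cone along isomorphisms found earlier, and composes the results
(Propositions 2.30, 2.31, 3.20 and Lemmas 3.19, 3.24--3.26). Alternatively, one
can show that $\Tot$ is a fully faithful functor. In the curved setting this is
done by Lowen and Van den Bergh \cite[Proposition 2.16]{LVdB}. They introduce a
convergence condition for pairs of connections, and compare all operations by
means of the addition formula for successive twists
\cite[Lemma 2.7]{LVdB}; see also \cite[Corollary 4.10]{DSV}.

We need neither argument. It suffices to evaluate the operations on one
morphism, the identity matrix $\Tot X\lra X$, and there the series collapse by
the unit axioms (Lemma \ref{key}). For a single cone this computation occurs in
\cite[Lemma 3.24]{DDL}. Our observation is that it applies to \emph{any} two
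objects with the same total object, and that it also shows their curvatures to
be equal. What remains is an induction which checks membership in $\Delta$ and
constructs no further isomorphisms (\S\ref{partri}).

Parts (1) and (2) take one calculation modulo $\epsilon^2$ each
(\S\ref{pardep}, \S\ref{partwdef}), and (4) is then immediate. The maps are
those of \cite{DDL}. We check them directly, which removes the use of
cocategories, of curved functors and of the general addition formula. The
statement of the theorem presupposes the standard fact that twisting produces a
$cA_\infty$-structure. We prove this in the Appendix \S\ref{parapp}, under the
weak convergence condition of \cite{DDL}, so that no result is imported from the
papers above.

\section{Curved $A_\infty$-structures}

In this section we fix terminology and signs. The ground ring $k$ is an
arbitrary commutative ring, and $k[\epsilon]$ is the ring of dual numbers.

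\subsection{Hochschild cochains}

A \emph{quiver} $\AAA$ has objects and $\Z$-graded $k$-modules $\AAA(A,B)$. For
homogeneous $x$ we put $|x|=\deg x-1$, and all signs refer to this shifted
degree. A \emph{cochain} $c$ is a family of multilinear maps $c_n$, $n\geq0$,
sending a string $(x_1,\dots,x_n)$ with $x_s\in\AAA(A_s,A_{s-1})$ to
$\AAA(A_n,A_0)$. The $c_n$ have a common shifted degree $|c|$, and $c$ is called
a Hochschild $(|c|+1)$-cochain. Put
\[
c\{c'\}(x_1,\dots,x_n)=\sum_{0\leq s\leq t\leq n}
(-1)^{|c'|(|x_1|+\dots+|x_s|)}\,
c(x_1,\dots,x_s,c'(x_{s+1},\dots,x_t),\dots,x_n).
\]
A \emph{$cA_\infty$-structure} is a cochain $\mu$ with $|\mu|=1$ and
$\mu\{\mu\}=0$. The \emph{curvature} of an object $A$ is the value
$\kappa_A\in\AAA(A,A)$ of $\mu_0$ at $A$. The objects with $\kappa_A=0$ span an
$A_\infty$-category $\AAA_\infty$.

The Hochschild differential is $dc=\mu\{c\}-(-1)^{|c|}c\{\mu\}$. A $2$-cochain
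$\phi$ is a cocycle precisely when $\mu+\phi\epsilon$ is a $cA_\infty$-structure
on $\AAA\oplus\AAA\epsilon$. We denote this $k[\epsilon]$-linear category by
$\AAA_\phi[\epsilon]$.

\subsection{Morphisms}

An \emph{uncurved functor} $F:(\AAA,\mu)\lra(\tilde\AAA,\tilde\mu)$ consists of
a map on objects and multilinear maps $F_n$, $n\geq1$, of shifted degree zero,
such that
\begin{equation}\label{functor}
F\{\mu\}=\sum_{r\geq0}\tilde\mu_r(F\otimes\dots\otimes F).
\end{equation}
On the empty string this reads $F_1(\kappa_A)=\kappa_{FA}$. The composite of $F$
and $G$ is $\sum_rG_r(F\otimes\dots\otimes F)$. The functor is \emph{strict} if
$F_n=0$ for $n\geq2$.

\subsection{Units and isomorphisms}

The category $\AAA$ is \emph{strictly unital} if every object has an
endomorphism $e$ of degree $0$ with
\begin{equation}\label{unit}
\mu_2(e,x)=x,\qquad \mu_2(x,e)=(-1)^{|x|+1}x,\qquad
\mu_n(\dots,e,\dots)=0\quad(n\neq2).
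\end{equation}
A cochain is \emph{normalized} if it vanishes whenever an argument is a unit. If
$\phi$ is a normalized cocycle, then $\AAA_\phi[\epsilon]$ is strictly unital.

As in \cite[Definition 2.27]{DDL}, a morphism $\alpha$ of degree $0$ is an
\emph{isomorphism} if the maps $\mu_2(\alpha,-)$ and $\mu_2(-,\alpha)$ are
bijective and $\mu_n(\dots,\alpha,\dots)=0$ for all $n\neq2$.

\section{Twisted objects}

In this section we recall twisted objects, and prove the assertions of Theorem
\ref{main}(3) about the undeformed category. Since the ground ring is arbitrary,
they will apply to the deformation as well.

\subsection{Free objects and connections}\label{parfree}

The objects of $\Free(\AAA)$ are the formal sums
$M=\bigoplus_{i\in I}\Sigma^{m_i}A_i$, with $I$ any set, taken up to relabelling
of the indices. A morphism from $M$ to $N=\bigoplus_j\Sigma^{n_j}B_j$ is a
column finite matrix $\sum x_{ji}E_{ji}$ with $x_{ji}\in\AAA(A_i,B_j)$. Here
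$E_{ji}:\bigoplus\Sigma^{m_i}k\lra\bigoplus\Sigma^{n_j}k$ is the matrix unit, of
degree $|E_{ji}|=m_i-n_j$. Cochains extend to $\Free(\AAA)$ by the Koszul rule:
\begin{equation}\label{extend}
c(x_1E_1,\dots,x_nE_n)=(-1)^{\sum_{s<t}|E_s||x_t|}\,
c(x_1,\dots,x_n)\,E_1\cdots E_n,
\end{equation}
with $c_0$ extended diagonally. This is an extension of scalars, so it commutes
with the operation $c\{c'\}$. If $\AAA$ is strictly unital, the identity
matrices $e=\sum e_{A_i}E_{ii}$ satisfy \eqref{unit}.

A \emph{connection} on an object is an endomorphism $\delta$ of degree $1$, so
that $|\delta|=0$. A \emph{choice of connections} $\Delta$ assigns to each
$M\in\Free(\AAA)$ a possibly empty set $\Delta_M$ of connections. It is
\emph{pure} if each $\Delta_M$ is either empty or the set of all connections on
$M$. The quiver $\Free(\AAA)_\Delta$ has the pairs $(M,\delta)$ with
$\delta\in\Delta_M$ as objects, and the morphisms of $\Free(\AAA)$. For a string
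of morphisms $x_s:(M_s,\delta_s)\lra(M_{s-1},\delta_{s-1})$, put
\[
c\{\delta^{\otimes m}\}(x_1,\dots,x_n)=\sum_{l_0+\dots+l_n=m}
c(\delta_0^{\otimes l_0},x_1,\delta_1^{\otimes l_1},\dots,
x_n,\delta_n^{\otimes l_n}).
\]
We call $\Delta$ \emph{allowable} for $c$ if, for every string, each column of
this matrix vanishes for large $m$. We can then define
\[
c^\delta=\sum_{m\geq0}c\{\delta^{\otimes m}\},
\]
which is the cochain $\mathrm{embr}_\delta(c)$ of \cite{DDL}. If $\Delta$ is
allowable for a $cA_\infty$-structure $\mu$, then $\mu^\delta$ is again a
$cA_\infty$-structure (Proposition \ref{twist}).

For a $cA_\infty$-category $\CCC$, let $\tw(\CCC)$ be the category of twisted
objects $(\bigoplus_{p=1}^r\Sigma^{n_p}X_p,q)$ over $\CCC$ with $r\geq1$ and $q$
strictly upper triangular. Its operations are finite sums, because any word with
$r$ consecutive copies of $q$ gives zero. Up to the order of the summands, this
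is the category $\free(\CCC)_{iln}$ of \cite{DDL}. It contains $\CCC$ as a full
subcategory.

\begin{definition}
A $cA_\infty$-category $\CCC$ is \emph{strongly c-triangulated} if every object
of $\tw(\CCC)$ receives an isomorphism from an object of $\CCC$. An
$A_\infty$-category $\CCC$ is \emph{strongly pre-triangulated} if the same holds
with $\tw(\CCC)_\infty$ in place of $\tw(\CCC)$.
\end{definition}

\subsection{Total objects}

For the rest of this section, $(\AAA,\mu)$ is strictly unital and $\Delta$ is
allowable for $\mu$. We write $\mu'=\mu^\delta$ for the structure on
$\TTT=\Free(\AAA)_\Delta$, and $\mu''$ for the structure on $\tw(\TTT)$.

Consider $X=(\bigoplus_p\Sigma^{n_p}X_p,q_X)\in\tw(\TTT)$, with
$X_p=(M_p,\delta_p)$. Removing brackets gives an object
$\overline X=\bigoplus_p\Sigma^{n_p}M_p$ of $\Free(\AAA)$. We read a matrix of
matrices as a single matrix through $(xE)E'=x(E\otimes E')$, where $E\otimes E'$
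is the graded tensor product of maps. In this way
\[
\tw(\TTT)(Y,X)=\Free(\AAA)(\overline Y,\overline X),
\]
and applying \eqref{extend} twice is the same as applying it once. The
$\delta_p$ form a block diagonal connection $\delta_X$ on $\overline X$. We
define
\[
\Tot X=(\overline X,\ \delta_X+q_X).
\]
This is merely a free object with a connection, and we do not assert that it
lies in $\TTT$. For $X\in\TTT$ we have $\Tot X=X$.

Inserting the $\delta_p$ in the entries of a string of block matrices amounts to
inserting $\delta_X$ in the string itself. No signs occur, as $|\delta_p|=0$.
Hence $\mu''(x_1,\dots,x_n)$ is the sum of the values of $\mu$ on the words
obtained from $x_1,\dots,x_n$ by inserting first $q$'s and then $\delta$'s, and
each such word occurs once.

\begin{lemma}\label{key}
Let $X,Y\in\tw(\TTT)$ satisfy $\Tot X=\Tot Y$. Then the identity matrix
$e:Y\lra X$ is an isomorphism, and $\kappa_X=\kappa_Y$.
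\end{lemma}

\begin{proof}
By \eqref{unit}, $\mu$ vanishes on a word containing $e$ unless the word has
length two. Therefore $\mu''_n(\dots,e,\dots)=0$ for $n\geq3$, and
\begin{gather*}
\mu''_2(e,x)=x,\qquad \mu''_2(x,e)=(-1)^{|x|+1}x,\\
\mu''_1(e)=\mu_2(\delta_X+q_X,e)+\mu_2(e,\delta_Y+q_Y)
=-(\delta_X+q_X)+(\delta_Y+q_Y)=0.
\end{gather*}
So $e$ is an isomorphism. Finally,
\[
0=\mu''\{\mu''\}(e)=\mu''_1(\mu''_1(e))+\mu''_2(\kappa_X,e)-\mu''_2(e,\kappa_Y)
=\kappa_X-\kappa_Y.\qedhere
\]
\end{proof}

\subsection{Shifts and cones}\label{partri}

For $M\in\TTT$, the \emph{shift} $\Sigma^nM$ is the total object of the twisted
object with one summand, placed in shift $n$. For $f\in\TTT(M,N)$ of degree $0$,
put
\[
C(f)=\Big(N\oplus\Sigma M,\begin{pmatrix}0&f\\0&0\end{pmatrix}\Big)\in\tw(\TTT),
\qquad \cone(f)=\Tot\,C(f).
\]
This is the usual cone; the customary sign in front of $\delta_M$ is absorbed by
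our identifications. The curvature of $C(f)$ is
\begin{equation}\label{conecurv}
\kappa_{C(f)}=\begin{pmatrix}\kappa_N&\mu'_1(f)\\0&\kappa_M\end{pmatrix}.
\end{equation}

\begin{definition}
The choice $\Delta$ is \emph{stable} if $\TTT$ contains all shifts of its
objects and the cones of all its morphisms of degree $0$. It is
\emph{$\infty$-stable} if $\TTT$ contains all shifts of its uncurved objects,
and the cones of those $f$ for which \eqref{conecurv} vanishes.
\end{definition}

\begin{proposition}\label{tri}
If $\Delta$ is stable, then $\TTT$ is strongly c-triangulated. If $\Delta$ is
$\infty$-stable, then $\TTT_\infty$ is strongly pre-triangulated.
\end{proposition}

\begin{proof}
Take $X=(\bigoplus_{p=1}^r\Sigma^{n_p}X_p,q)\in\tw(\TTT)$. In the second case,
assume that $X$ and the $X_p$ are uncurved. It suffices to prove that
$\Tot X\in\TTT$. Indeed, Lemma \ref{key} with $Y=\Tot X$ then gives the
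isomorphism, and shows that $\Tot X$ is uncurved if $X$ is.

We use induction on $r$. For $r=1$, $\Tot X$ is a shift of $X_1$. For $r>1$, let
$X'$ consist of the first $r-1$ summands with the restriction of $q$. As $q$ is
triangular, $\kappa_{X'}$ is the upper left block of
$\kappa_X=\sum_b\mu'_b(q,\dots,q)$, so the induction hypothesis applies to $X'$.
Thus $N=\Tot X'$ and $M=\Sigma^{n_r-1}X_r$ belong to $\TTT$. The connection of
$\Tot X$ is block upper triangular, with those of $N$ and $\Sigma M$ on the
diagonal. Its corner defines $f\in\TTT(M,N)$ of degree $0$ with
\[
\Tot X=\Tot\,C(f)=\cone(f).
\]
In the first case this lies in $\TTT$ by stability. In the second case Lemma
\ref{key} gives $\kappa_{C(f)}=\kappa_X=0$, so it lies in $\TTT$ by
$\infty$-stability.
\end{proof}

\begin{remark}
Composition with $e$ leaves matrices unchanged, up to the sign in \eqref{unit}.
So for a closed $f$ of degree $0$ in $\TTT_\infty$, the standard triangle on
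$C(f)$ corresponds to $M\lra N\lra\cone(f)\lra\Sigma M$, with the inclusion and
the projection as its last two maps. This is the description of triangles in
\cite[Proposition 3.23]{DDL}. If one prefers to admit $r=0$ in $\tw(\TTT)$, one
simply requires $\TTT$ to contain the empty sum too.
\end{remark}

\begin{example}\label{exshift}
Closure under cones alone is not enough. Let $\AAA$ be a field $k$. Allow all
connections on the sums $\bigoplus\Sigma^{m_i}k$ with every $m_i\geq0$, and none
on the other sums. Then $\TTT$ is closed under cones, and $\TTT(k,Y)$ is
concentrated in degrees $\leq0$ for every $Y\in\TTT$. The uncurved object
$\Sigma^{-1}k$ of $\tw(\TTT)$ receives a nonzero morphism of degree $1$ from
$k$, so it is isomorphic to no such $Y$. The same argument applies to the
deformation along $\phi=0$.
\end{example}

\section{Deformations}

In this section we define the two deformations and complete the proof of Theorem
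\ref{main}.

\subsection{Total and curvature compensating deformations}

Let $\phi$ be a Hochschild $2$-cocycle on a $cA_\infty$-category $(\AAA,\mu)$.
The objects of the \emph{total deformation} $\AAA^{tot}_\phi[\epsilon]$ are the
pairs $(A,\psi_A)$, where $A\in\AAA$ and $\psi_A$ is any connection on $A$. The
morphisms are those of $\AAA\oplus\AAA\epsilon$. The $\psi_A$ define a cochain
$\psi$ without arguments, and the structure is
\begin{equation}\label{total}
\nu=\mu+(\phi+\mu\{\psi\})\epsilon.
\end{equation}
This is the twist of $\mu+\phi\epsilon$ by $\psi\epsilon$, hence a
$cA_\infty$-structure. The \emph{curvature compensating deformation} is
$\AAA^{cc}_\phi[\epsilon]=(\AAA^{tot}_\phi[\epsilon])_\infty$.

\subsection{Change of cocycle}\label{pardep}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Write $\eta=\eta_0+\eta_+$, where $\eta_0$ is the component without arguments.
Define $F$ by $(A,\psi)\longmapsto(A,\psi-\eta_0)$ on objects and by
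$1-\eta_+\epsilon$ on strings. Since $\eta_0\{\mu\}=0$, the structure of
$\AAA^{tot}_{\phi+d\eta}[\epsilon]$ at the image objects is
\[
\tilde\nu=\mu+(\phi+d\eta+\mu\{\psi-\eta_0\})\epsilon
=\nu+(\mu\{\eta_+\}-\eta_+\{\mu\})\epsilon.
\]
As $\epsilon^2=0$, it follows that
\[
\sum_r\tilde\nu_r(F\otimes\dots\otimes F)=\tilde\nu-\mu\{\eta_+\}\epsilon
=\nu-\eta_+\{\mu\}\epsilon=F\{\nu\},
\]
which is \eqref{functor}. The same construction for $-\eta$ gives an inverse,
again because $\epsilon^2=0$. Both functors preserve uncurved objects, by
\eqref{functor} on the empty string.
\end{proof}

\subsection{Deformations of twisted objects}\label{partwdef}

Let $\Delta$ be allowable for $\mu$ and $\phi$. It is then allowable for
$\mu+\phi\epsilon$, so $\mu^\delta+\phi^\delta\epsilon$ is a
$cA_\infty$-structure, and $\phi'=\phi^\delta$ is a cocycle on $\TTT$. We have
$\Free(\AAA_\phi[\epsilon])=\Free(\AAA)\oplus\Free(\AAA)\epsilon$ as quivers.
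The choice $\Delta+\Psi\epsilon$ consists of the connections
$\delta+\psi\epsilon$ with $\delta$ in $\Delta$ and $\psi$ arbitrary.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Send $((M,\delta),\psi)$ to $(M,\delta+\psi\epsilon)$, and take the identity on
morphisms. This is an isomorphism of quivers. By multilinearity,
\[
(\mu+\phi\epsilon)\{(\delta+\psi\epsilon)^{\otimes m}\}
=\mu\{\delta^{\otimes m}\}
+\big(\phi\{\delta^{\otimes m}\}+\mu\{\delta^{\otimes m-1}\}\{\psi\}\big)\epsilon,
\]
where the last term is absent for $m=0$. Indeed, a word with one inserted $\psi$
arises exactly once by inserting $\psi$ first and the $\delta$'s afterwards. On
a string of length $n$, the last term is a sum of $n+1$ values of
$\mu\{\delta^{\otimes m-1}\}$ on fixed strings. So each column of the right hand
side vanishes for large $m$, and $\Delta+\Psi\epsilon$ is allowable. Summing
over $m$ gives
\begin{equation}\label{leibniz}
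(\mu+\phi\epsilon)^{\delta+\psi\epsilon}
=\mu^\delta+(\phi^\delta+\mu^\delta\{\psi\})\epsilon.
\end{equation}
The right hand side is the structure \eqref{total} for
$(\TTT,\mu^\delta,\phi')$.
\end{proof}

\subsection{Stable and pure choices of connections}

\begin{proof}[Proof of Theorem \ref{main}(3) and (4)]
A connection belongs to $\Delta+\Psi\epsilon$ if and only if its reduction
modulo $\epsilon$ belongs to $\Delta$. This proves (4).

Reduction commutes with shifts and cones. By \eqref{leibniz}, it also takes
uncurved objects to uncurved objects and closed morphisms to closed morphisms.
Hence $\Delta+\Psi\epsilon$ is stable, respectively $\infty$-stable, if $\Delta$
is. Now apply Proposition \ref{tri} to $(\AAA,\Delta)$ over $k$ and to
$(\AAA_\phi[\epsilon],\Delta+\Psi\epsilon)$ over $k[\epsilon]$. Together with
(2), this proves (3).
\end{proof}

\section{Appendix: the twisted structure}\label{parapp}

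In this appendix we prove the well-known fact which makes the definitions
meaningful; compare \cite[Proposition 2.9]{DDL} and \cite{DSV}. The first
paragraph of the proof is the usual argument, and it suffices when the sums are
finite. The second is a uniform boundedness argument which covers all allowable
choices.

\begin{proposition}\label{twist}
If $\Delta$ is allowable for a $cA_\infty$-structure $\mu$, then
$\mu^\delta\{\mu^\delta\}=0$.
\end{proposition}

\begin{proof}
Put $\mu^{(a)}=\mu\{\delta^{\otimes a}\}$. Fix a string $x=(x_1,\dots,x_n)$ of
homogeneous morphisms and a column index $i$. Apply $\mu\{\mu\}=0$ to all words
obtained by inserting $m$ connections in $x$, and sort the terms by the number
$b$ of connections inside the inner $\mu$. Since $|\delta|=0$, this gives
\[
\sum_{a+b=m}\mu^{(a)}\{\mu^{(b)}\}(x)=0.
\]
On the other hand, column $i$ of $\mu^{(a)}$ of a string involves only finitely
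many columns of any one argument, the others being fixed. Thus
$\mu^\delta\{\mu^\delta\}(x)=\sum_a\sum_b\mu^{(a)}\{\mu^{(b)}\}(x)$ column by
column. It remains to see that only finitely many pairs $(a,b)$ contribute to
column $i$.

Fix the position $s\leq t$ of the inner operation. Put
$y_b=\mu^{(b)}(x_{s+1},\dots,x_t)$, and let $L_a(y)$ be column $i$ of
$\mu^{(a)}(x_1,\dots,x_s,y,x_{t+1},\dots,x_n)$. We must show that $L_a(y_b)=0$
for all but finitely many $(a,b)$. By allowability, $y(z)=\sum_bz_by_b$ is a
column finite matrix for every $z\in\Z^\N$, and $L_a(y(z))=0$ for large $a$. For
fixed $a$, the element $L_a(y(z))$ depends on finitely many $z_b$. So the groups
\[
K_l=\{z\in\Z^\N\mid L_a(y(z))=0\text{ for all }a\geq l\}
\]
are closed in the product topology and cover $\Z^\N$. By Baire's theorem one of
them has an interior point, hence is open, and therefore contains all but
finitely many standard basis vectors. Thus $L_a(y_b)=0$ when $a$ and $b$ are
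both large. Each of the finitely many remaining rows and columns of the array
$(L_a(y_b))$ has only finitely many nonzero entries, which finishes the proof.
\end{proof}

\end{document}
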